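\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Blow-up criteria for the compressible nematic liquid crystal flow in terms of the density and the director}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strong solutions, possibly with vacuum, of the simplified compressible Ericksen--Leslie system in dimension three. Huang, Wang and Wen proved that if $\lambda<\frac79\mu$, a solution persists while $\|\rho\|_{L^\infty_tL^\infty_x}$ and $\|\nabla d\|_{L^3_tL^\infty_x}$ stay finite. We enlarge the range of viscosities to $\lambda<\Lambda_3\mu$, where $\Lambda_3=23.887\ldots$. We also replace the norm of $\nabla d$ by any scale invariant Serrin norm $L^s_tL^r_x$ with $3<r\le9$, or by a uniform H\"older norm of $d$ with any exponent above $\frac1{25}$. For constant $d$ this extends the range $\lambda<\frac{29}3\mu$ of Wen and Zhu for the compressible Navier--Stokes equations. Finally, we prove the criterion under the Navier-slip boundary condition, a case left open by Huang, Wang and Wen.
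\end{abstract}

\section{Introduction}

The Ericksen--Leslie theory describes a nematic liquid crystal by the motion of a fluid together with a unit vector field, the director, which records the mean orientation of the molecules. For a compressible fluid in $\om\subset\R^3$, a simplified form of the theory is
\begin{align}
\rho_t+\di(\rho u)&=0,\label{e1}\\
\rho u_t+\rho u\cdot\nabla u+\nabla(P(\rho))&=\mathcal Lu-\nabla d\cdot\Delta d,\label{e2}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{e3}
\end{align}
Here $\rho\ge0$ is the density, $u$ is the velocity, $d\in S^2$ is the director, and $\mathcal Lu=\mu\Delta u+(\mu+\lambda)\nabla\di u$. We always assume
\begin{equation}\label{phys}
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad P:[0,\infty)\to\R\ \text{ is locally Lipschitz}.
\end{equation}
For constant $d$ the system is the barotropic compressible Navier--Stokes system. We prescribe $(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0)$ and one of three boundary conditions. In the last two, $\om$ is a bounded smooth domain with outer normal $\nu$.

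(1) Cauchy problem:
\begin{equation}\label{bc1}
\om=\R^3,\quad \rho,u\text{ vanish and }d\text{ is constant at infinity, in a weak sense}.
\end{equation}

(2) Dirichlet and Neumann condition:
\begin{equation}\label{bc2}
u=0,\quad \pa_\nu d=0\quad\text{on }\pa\om.
\end{equation}

(3) Navier-slip and Neumann condition, with $\om$ simply connected:
\begin{equation}\label{bc3}
u\cdot\nu=0,\quad \curl u\times\nu=0,\quad \pa_\nu d=0\quad\text{on }\pa\om.
\end{equation}

We write $\int f=\int_\om f\,dx$, $\|f\|_r=\|f\|_{L^r(\om)}$, $\dot f=f_t+u\cdot\nabla f$, and
$$[d]_\alpha=\sup_{x\ne y}\frac{|d(x)-d(y)|}{|x-y|^\alpha},\qquad 0<\alpha\le1.$$
Let $D^{k,r}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^r\}$. In the three cases, $V$ denotes respectively
$$\{\phi\in L^6(\R^3):\nabla\phi\in L^2\},\qquad H^1_0(\om),\qquad\{\phi\in H^1(\om):\phi\cdot\nu=0\text{ on }\pa\om\}.$$

\begin{definition}
A strong solution on $[0,T]$ satisfies (\ref{e1})--(\ref{e3}) a.e., the initial and boundary conditions, $\rho\ge0$, $|d|=1$, and for some $q\in(3,6]$,
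\begin{gather*}
\rho\in C([0,T];W^{1,q}\cap H^1),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
u\in C([0,T];V\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\quad u_t\in L^2(0,T;V),\quad \sqrt\rho u_t\in L^\infty(0,T;L^2),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{gather*}
\end{definition}

Throughout, the initial data are compatible with the boundary conditions and satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in W^{1,q}\cap H^1\cap L^1,\quad u_0\in V\cap D^{2,2},\quad\nabla d_0\in H^2,\quad|d_0|=1,\\
\mathcal Lu_0-\nabla(P(\rho_0))-\nabla d_0\cdot\Delta d_0=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2.
\end{gathered}
\end{equation}
Huang, Wang and Wen \cite{HWW1} proved that such data generate a unique local strong solution. Let $T_*$ be its maximal time of existence. Under (\ref{bc1}) or (\ref{bc2}), they also showed that if $T_*<\infty$ and $9\lambda<7\mu$, then
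\begin{equation}\label{old}
\lim_{T\uparrow T_*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\nabla d\|_{L^3(0,T;L^\infty)}\big)=\infty.
\end{equation}
They left open whether this holds under (\ref{bc3}). Criteria without a restriction on $\lambda$ are known if one also controls the velocity: see \cite{HWW2} for the deformation tensor and \cite{HuW} for Serrin norms of both $u$ and $\nabla d$.

For the compressible Navier--Stokes equations, Sun--Wang--Zhang \cite{SWZ} and Huang--Li--Xin \cite{HLX} proved that the density must blow up at a finite maximal time if $\lambda<7\mu$. Wen and Zhu \cite{WZ} reached $\lambda<\frac{29}3\mu$, which is the largest range we know of. For the isentropic Cauchy problem they need only a bound for $\rho$ in $L^{q_1}$ with $q_1$ large. In these works the restriction on $\lambda$ comes from an estimate of $\int\rho|u|^p$.

To state our results, set
\begin{equation}\label{Lambda}
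\Lambda_p=\frac{\tau\big(4-\tau+\sqrt{8+\tau^2}\big)}{4(1-\tau)}-1,\qquad\tau=\frac{2\sqrt{p-1}}p.
\end{equation}
We use two values:
$$\Lambda_3=5+2\sqrt{10}+\frac{14\sqrt2+8\sqrt5}3=23.887\ldots,\qquad\Lambda_4=8.844\ldots.$$

\begin{theorem}\label{T1}
Assume (\ref{phys}), (\ref{data}), $\lambda<\Lambda_3\mu$ and $T_*<\infty$. Let the boundary condition be (\ref{bc1}), or (\ref{bc2}), or (\ref{bc3}) with $\om$ convex.

(a) If $3<r\le9$ and $\frac2s+\frac3r\le1$, then
\begin{equation}\label{crA}
\lim_{T\uparrow T_*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\nabla d\|_{L^s(0,T;L^r)}\big)=\infty.
\end{equation}

(b) If $0<\alpha\le1$, $2<s\le\infty$ and $\alpha-\frac2s>\frac1{25}$, then
\begin{equation}\label{crB}
\lim_{T\uparrow T_*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\big\|[d]_\alpha\big\|_{L^s(0,T)}\big)=\infty.
\end{equation}
\end{theorem}

For $s=\infty$, part (b) involves no derivative of the solution. It says that at a singular time either the density becomes unbounded, or $d$ leaves every bounded subset of $C^\alpha$ for every $\alpha>\frac1{25}$. For $\alpha=1$ it replaces the exponent $3$ in (\ref{old}) by any $s>\frac{25}{12}$.

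The second theorem answers the question about (\ref{bc3}). It contains (\ref{old}) as the case $\alpha=1$, $s=3$.

\begin{theorem}\label{T2}
Assume (\ref{phys}), (\ref{data}), $\lambda<\Lambda_4\mu$ and $T_*<\infty$. Let the boundary condition be (\ref{bc3}), with $\om$ not necessarily convex. Then (\ref{crA}) holds if $3<r\le6$ and $\frac2s+\frac3r\le1$, and (\ref{crB}) holds if $\alpha-\frac2s>\frac14$.
\end{theorem}

The upper bounds on $r$ and the convexity assumption are needed only because of vacuum.

\begin{theorem}\label{T3}
Assume (\ref{phys}), (\ref{data}), $\lambda<\Lambda_3\mu$ and $T_*<\infty$, with boundary condition (\ref{bc2}) or (\ref{bc3}). If $\rho$ is bounded below by a positive constant on $\om\times[0,T_*)$, then (\ref{crA}) holds for all $3<r\le\infty$ and $\frac2s+\frac3r\le1$.
\end{theorem}

Taking $d$ constant gives the following.

\begin{corollary}
Consider a strong solution of the barotropic compressible Navier--Stokes equations, with data as in (\ref{data}) and with finite maximal time $T_*$. Then $\limsup_{t\uparrow T_*}\|\rho(t)\|_\infty=\infty$ in each of these cases:

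(i) $\lambda<\Lambda_3\mu$, for the Cauchy problem, the Dirichlet problem, or the Navier-slip problem in a convex domain;

(ii) $\lambda<\Lambda_4\mu$, for the Navier-slip problem in any simply connected bounded smooth domain.
\end{corollary}

\begin{remark}{\rm
(a) Apart from the pressure, the system is invariant under $(\rho,u,d)\mapsto(\rho,\ell u,d)(\ell x,\ell^2t)$. The norm in (\ref{crA}) is invariant when $\frac2s+\frac3r=1$, and the norm in (\ref{crB}) is invariant when $\alpha=\frac2s$. The norm in (\ref{old}) has $\alpha-\frac2s=\frac13$. In the presence of vacuum we do not reach the invariant norm $\|\nabla d\|_{L^2_tL^\infty_x}$, nor H\"older exponents $\alpha\le\frac1{25}$.

(b) One would like to remove the restriction on $\lambda$ altogether. We have neither proved nor disproved that statement. The present method cannot give it: by the necessary condition of Cialdea and Maz'ya for $L^p$-dissipativity \cite[\S7]{CM}, Lemma \ref{L:lame} with $p=3$ is false when $\lambda>(15+12\sqrt2)\mu\approx31.97\mu$.}
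\end{remark}

The proof has four ingredients.

(1) We estimate $-\int\mathcal Lu\cdot|u|^{p-2}u$ from below after adding a multiple of the null Lagrangian $(\di z)^2-\tr(\nabla z)^2$, where $z=|u|^{p/2-1}u$. This device comes from the theory of $L^p$-dissipativity and $p$-ellipticity; see \cite{CM} and especially Dindo\v s--Li--Pipher \cite[\S5]{DLP}. We claim no novelty for it. Lemma \ref{L:lame} gives the explicit constant and the boundary term needed here.

(2) We couple the $L^p$ estimates of $u$ and $\nabla d$ by truncating $u$ at the height $|\nabla d|$. The stretching of $\nabla d$ is then controlled by the viscous dissipation $\int|u|^{p-2}|\nabla u|^2$, with no higher order estimate. So we can work at the critical exponent $p=3$, whereas \cite{HWW1} works at $p=5$.

(3) For the H\"older criterion we raise $p$ from $2$ to $3$ in small steps. The number $\frac1{25}$ is the maximum of $1-\frac6{p(5-p)}$ on $[2,3]$.

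(4) On a nonconvex domain the slip condition produces a boundary term of the wrong sign, and $\int\rho|u|^p$ does not control it near vacuum. For $p=4$ we control it by a first order estimate that is linear in the $L^4$ dissipation.

The higher order estimates follow known lines. We use the splitting $u=v+w$ of \cite{SWZ}, Hoff's estimate of $\dot u$ \cite{Hoff}, and a boundary correction of $\dot u$ as in Cai--Li \cite{CL}.

Section 2 contains the inequalities that do not involve time, and \S3 contains the a priori estimates. Theorem \ref{T1} is proved in \S4, and Theorems \ref{T2} and \ref{T3} in \S5.

\section{Preliminary estimates}

We write $A\les B$ for $A\le CB$, and $(\nabla\phi)_{ij}=\pa_j\phi_i$. Repeated indices are summed. Boundary integrals are absent when $\om=\R^3$.

\subsection{Known facts}

We shall obtain our contradictions from the following theorem.

\begin{theorem}[{\cite[Theorem 1.3]{HWW2}}]\label{T:HWW}
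Assume (\ref{phys}), (\ref{data}) and one of (\ref{bc1})--(\ref{bc3}). If $T_*<\infty$, then
$$\int_0^{T_*}\big(\|\nabla u+(\nabla u)^t\|_\infty+\|\nabla d\|_\infty^2\big)\,dt=\infty.$$
\end{theorem}

Define
$$a(\phi,\psi)=\int\big(\mu\curl\phi\cdot\curl\psi+(2\mu+\lambda)\di\phi\di\psi\big).$$
In all three cases,
\begin{equation}\label{coer}
\|\phi\|_6^2+\|\nabla\phi\|_2^2\les a(\phi,\phi),\qquad\phi\in V.
\end{equation}
For (\ref{bc3}) this is proved in \cite{vW}.

Extend $\nu$ smoothly to $\overline\om$ and put $\II(\phi,\psi)=\phi\cdot(\psi\cdot\nabla)\nu$. On tangent vectors this form is symmetric, and it is nonnegative if $\om$ is convex. Suppose $\phi\cdot\nu=0$ on $\pa\om$ and $\psi$ is tangent. Differentiating along $\psi$ gives
\begin{equation}\label{tang}
\nu\cdot(\psi\cdot\nabla)\phi=-\II(\phi,\psi),\qquad\text{and}\quad\psi\cdot\pa_\nu\phi=-\II(\phi,\psi)\ \text{ if also }\curl\phi\times\nu=0.
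\end{equation}
Both identities apply to the gradient of each component of $d$.

We use the standard elliptic estimates for $\mathcal L$; see \cite[Proposition 2.1]{SWZ}, \cite[Lemma 3.1]{HWW1} and \cite[Lemma 2.4]{CL}. If $\phi\in V$ satisfies $a(\phi,\psi)=\int f\cdot\psi$ for all $\psi\in V$, then
\begin{equation}\label{ell}
\|\nabla\phi\|_2\les\|f\|_{6/5},\qquad\|\nabla^2\phi\|_b\les\|f\|_b\quad(2\le b\le6).
\end{equation}
Next let $P\in H^1\cap W^{1,q}$, and let $v\in V$ solve
\begin{equation}\label{defv}
a(v,\psi)=\int P\di\psi,\qquad\psi\in V.
\end{equation}
In the case (\ref{bc3}), $v$ is the gradient of the solution of a Neumann problem, and $(2\mu+\lambda)\di v=P-\overline P$, where $\overline P$ is the mean of $P$. In all cases, if $\|P\|_2+\|P\|_\infty\le C$, then
\begin{equation}\label{estv}
\begin{gathered}
\|v\|_\infty+\|\nabla v\|_b\le C\quad(2\le b\le6),\qquad\|\nabla^2v\|_q\les\|\nabla P\|_q,\\
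\|\nabla v\|_\infty\les\log(e+\|\nabla P\|_q).
\end{gathered}
\end{equation}
The last bound follows from \cite[Proposition 2.2 and Lemma 2.3]{SWZ} for (\ref{bc1}) and (\ref{bc2}), and from \cite[Lemma 2.7]{CL} for (\ref{bc3}).

\subsection{An $L^p$-estimate for the Lam\'e operator}

Put $\chi=1$ if the boundary condition is (\ref{bc3}) and $\om$ is not convex. Put $\chi=0$ otherwise.

\begin{lemma}\label{L:lame}
Let $p_*\in\{3,4\}$, $\lambda<\Lambda_{p_*}\mu$ and $2\le p\le p_*$. There is $c>0$ such that for all $u\in V\cap L^\infty$,
$$a(u,|u|^{p-2}u)\ge c\int|u|^{p-2}|\nabla u|^2-C\chi\int_{\pa\om}|u|^p.$$
\end{lemma}

\pf Set $z=|u|^{p/2-1}u\in V$, $\theta=1-\frac2p$ and $\beta=\frac{\mu+\lambda}\mu\ge\frac13$. For a matrix $A$ let $N(A)=(\tr A)^2-\tr(A^2)$. The integrand of $a$ is the symmetric bilinear form associated with
$$\mu\big(|A|^2+\beta(\tr A)^2+N(A)\big).$$
All gradients below vanish a.e.\ on $\{u=0\}$. On $\{u\ne0\}$, with $n=z/|z|$ and $A=\nabla z$,
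$$\nabla u=|z|^{-\theta}(A-\theta\,n\otimes A^tn),\qquad\nabla(|u|^{p-2}u)=|z|^{\theta}(A+\theta\,n\otimes A^tn).$$
Since $N$ vanishes on matrices of rank one, for any $\gamma\in\R$ we have
\begin{equation}\label{split}
a(u,|u|^{p-2}u)=\mu\int Q+\mu(1+\gamma)\int N(\nabla z),
\end{equation}
where
$$Q=|A|^2+\beta(\tr A)^2-\gamma N(A)-\theta^2\big(|A^tn|^2+\beta(n\cdot An)^2\big).$$
For smooth fields, $N(\nabla z)=\di(z\di z-z\cdot\nabla z)$. By (\ref{tang}) and density, $\int N(\nabla z)=\int_{\pa\om}\II(z,z)$ for all $z\in V$. This is at least $-C\chi\int_{\pa\om}|u|^p$. Also $|\nabla z|^2\ge|u|^{p-2}|\nabla u|^2$. It therefore suffices to find $\gamma>0$ with $Q\ge c|A|^2$.

As $Q$ decreases in $\theta^2$, we may take $p=p_*$. Then $1-\theta^2=\tau^2$, with $\tau$ as in (\ref{Lambda}). Rotate so that $n=e_3$, and write $X=A_{33}$, $Y=A_{11}+A_{22}$, $Z=A_{11}-A_{22}$. Then
$$N(A)=2XY+\tfrac12(Y^2-Z^2)-2A_{12}A_{21}-2\sum_{k=1}^2A_{k3}A_{3k},$$
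and hence
\begin{align*}
Q={}&\tau^2(1+\beta)X^2+2(\beta-\gamma)XY+\Big(\beta+\frac{1-\gamma}2\Big)Y^2+\frac{1+\gamma}2Z^2\\
&+\big(A_{12}^2+2\gamma A_{12}A_{21}+A_{21}^2\big)+\sum_{k=1}^2\big(\tau^2A_{3k}^2+2\gamma A_{3k}A_{k3}+A_{k3}^2\big).
\end{align*}
This is positive definite if $0<\gamma<\tau$ and
\begin{equation}\label{disc}
(\beta-\gamma)^2-\tau^2(1+\beta)\Big(\beta+\frac{1-\gamma}2\Big)<0.
\end{equation}
At $\gamma=\tau$ the left side equals
$$\frac{1+\tau}2\big[2(1-\tau)\beta^2-\tau(4-\tau)\beta+\tau^2\big].$$
The larger root of the bracket is $\beta=\Lambda_{p_*}+1$. At $\beta=\frac13$ the bracket equals $\frac29(6\tau-1)(\tau-1)<0$. So it is negative for $\frac13\le\beta<\Lambda_{p_*}+1$, and (\ref{disc}) holds for $\gamma$ slightly below $\tau$.\epf

\subsection{Interpolation inequalities for the director}

From now on $g=|\nabla d|$. For $p\ge2$ put
$$G_p=\int g^p,\qquad K_p=\int g^{p-2}|\nabla^2d|^2,\qquad U_p=\int|u|^{p-2}|\nabla u|^2.$$
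Sobolev's inequality, applied to $g^{p/2}$ and to $|u|^{p/2-1}u\in V$, gives
\begin{equation}\label{sob}
\|g\|_{3p}^p\les K_p+G_p,\qquad\|u\|_{3p}^p\les U_p.
\end{equation}
Suppose $\frac2s+\frac3r=1$ and $3<r\le\infty$. By H\"older's inequality, for $f\ge0$,
\begin{align}
\int g^2f^p&\le\|g\|_r^2\,\big(\|f\|_p^p\big)^{2/s}\big(\|f\|_{3p}^p\big)^{1-2/s},\label{H1}\\
\|g\|_{\frac{6p}{p+1}}^{2p}&\le\|g\|_r^p\,G_p^{\,p/s}\big(\|g\|_{3p}^p\big)^{1-p/s}\qquad\text{if }s\ge p.\label{H2}
\end{align}

\begin{lemma}\label{L:hold}
Let $p\ge2$, $\kappa\ge2$ and $0<\alpha\le1$, and suppose that $\frac2{s_0}:=\frac2\kappa-(1-\alpha)>0$. If $\nabla d\in H^2$, then for every $\va>0$,
$$\int g^{p+\kappa}\le\va(K_p+G_p)+C_\va\big(1+[d]_\alpha\big)^{s_0}G_p.$$
\end{lemma}

\pf Let $h=1+[d]_\alpha$. If $\alpha=1$, then $g\les h$ and $s_0=\kappa$, so the claim is clear. For $\alpha<1$ we use a pointwise argument in the manner of Hedberg \cite{Hed}.

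Extend $W=g^{p/2-1}\nabla d$ to $\widetilde W\in H^1(\R^3)$, and let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla\widetilde W|$. Then $\|\mathcal M\|_2^2\les K_p+G_p$. For a.e.\ $x$, the mean of $|\widetilde W-\widetilde W(x)|$ over $B_\ell(x)$ is at most $C\ell\mathcal M(x)$.

There are $\ell_0,c_0>0$ such that for $x\in\om$ and $\ell\le\ell_0$, the set $\om\cap B_\ell(x)$ contains a ball of radius $c_0\ell$. Let $\eta\ge0$ be a standard bump function on this ball with $\int\eta=1$. An integration by parts gives $|\int\eta\nabla d|\le C_1h\ell^{\alpha-1}$. Moreover, $\nabla d=|W|^{2/p-1}W$ is a H\"older continuous function of $W$ with exponent $2/p$. By Jensen's inequality,
$$g(x)\le\Big|\int\eta\nabla d\Big|+\int\eta\,|\nabla d-\nabla d(x)|\le C_1h\ell^{\alpha-1}+C\big(\ell\mathcal M(x)\big)^{2/p}.$$
Let $\omega=\frac2{1-\alpha}$ and $L_0=2C_1h\ell_0^{\alpha-1}$. Where $g(x)>L_0$, choose $\ell<\ell_0$ so that $C_1h\ell^{\alpha-1}=\frac12g(x)$. This gives $g^{p+\omega}\les h^\omega\mathcal M^2$ a.e.\ on $\{g>L_0\}$. Since $\kappa<\omega$, for every $L\ge L_0$ we get
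$$\int g^{p+\kappa}\le L^\kappa G_p+CL^{\kappa-\omega}h^\omega(K_p+G_p).$$
Take $L=C_\va h^{\omega/(\omega-\kappa)}$ with $C_\va$ large, and note that $\frac{\kappa\omega}{\omega-\kappa}=s_0$.\epf

\section{A {\em priori} estimates}

In this section we assume that $T_*<\infty$ and
\begin{equation}\label{rho}
\sup_{0\le t<T_*}\|\rho(t)\|_\infty<\infty.
\end{equation}
Constants are independent of $t\in[0,T_*)$. We normalize $P(0)=0$ and write $P$ for $P(\rho)$. By conservation of mass, (\ref{rho}) and (\ref{e1}),
\begin{equation}\label{P}
\|\rho\|_b+\|P\|_b\le C\quad(1\le b\le\infty),\qquad|\dot P|\les|\nabla u|,\qquad|\nabla P|\les|\nabla\rho|.
\end{equation}
Since $|d|=1$ and $\pa_\nu d=0$, we have
\begin{equation}\label{dfacts}
g^2\le|\Delta d|,\qquad\|\nabla^2d\|_2\les\|\Delta d\|_2,\qquad\|\nabla^3d\|_2\les\|\Delta d\|_{H^1}.
\end{equation}
Let $\sigma_{ij}=\pa_id\cdot\pa_jd-\frac12g^2\delta_{ij}$. Then $\di\sigma=\nabla d\cdot\Delta d$, and $\sigma\nu=-\frac12g^2\nu$ on $\pa\om$. So (\ref{e2}) gives
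\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+a(u,\phi)=\int(P\,\mathbb I+\sigma):\nabla\phi,\qquad\phi\in V.
\end{equation}
Taking $\phi=u$, and multiplying (\ref{e3}) by $-\Delta d$, we get
$$\frac12\frac d{dt}\int(\rho|u|^2+g^2)+a(u,u)+\|\dot d\|_2^2=\int P\di u.$$
Hence
\begin{equation}\label{energy}
\sup_{t<T_*}\int(\rho|u|^2+g^2)+\int_0^{T_*}\big(\|\nabla u\|_2^2+\|\dot d\|_2^2\big)\,dt\le C.
\end{equation}

The first lemma couples the $L^p$ estimates of $u$ and $\nabla d$.

\begin{lemma}\label{L:Lp}
Let $p_*\in\{3,4\}$, $\lambda<\Lambda_{p_*}\mu$ and $2<p\le p_*$. There are $\delta,c>0$ such that $Y_p=1+\int\rho|u|^p+\delta G_p$ satisfies
\begin{equation}\label{Yp}
Y_p'+c(U_p+K_p)\les Y_p+\int g^{p+2}+\int|u|^{p-2}g^4+\chi\int_{\pa\om}|u|^p.
\end{equation}
\end{lemma}

\pf {\it Step 1. Estimate of $\int\rho|u|^p$.} Take $\phi=|u|^{p-2}u$ in (\ref{weak}). Lemma \ref{L:lame} and Cauchy's inequality give
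$$\frac d{dt}\int\rho|u|^p+cU_p\les\int|u|^{p-2}(P^2+g^4)+\chi\int_{\pa\om}|u|^p.$$
By (\ref{sob}) and (\ref{P}),
$$\int|u|^{p-2}P^2\le\|u\|_{3p}^{p-2}\|P\|_{\frac{3p}{p+1}}^2\le\va U_p+C_\va.$$

{\it Step 2. Estimate of $G_p$.} Apply $\pa_i$ to (\ref{e3}) and multiply by $g^{p-2}\pa_id$. Since $\pa_i(g^2d)\cdot\pa_id=g^4$, (\ref{tang}) gives
\begin{equation}\label{Gp}
\frac1pG_p'+K_p\le\int g^{p+2}-\int\nabla u:\Theta+C\int_{\pa\om}g^p,
\end{equation}
where
$$\Theta_{ij}=g^{p-2}\pa_id\cdot\pa_jd-\frac1pg^p\delta_{ij}.$$
By the trace inequality in $W^{1,1}$, the boundary term is at most $\frac14K_p+CG_p$.

For the term with $\Theta$, let $\hat u$ be the projection of $u(x)$ onto the closed ball of radius $g(x)$:
$$\hat u=u\ \text{ on }\{|u|\le g\},\qquad\hat u=g\,\frac u{|u|}\ \text{ on }\{|u|>g\}.$$
This is a Lipschitz function of $(u,g)$, and $\hat u$ is a multiple of $u$. Hence $\hat u\in V$. We have $|\hat u|\le g$ and
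$$|\nabla(u-\hat u)|\les\big(|\nabla u|+|\nabla^2d|\big)\mathbf 1_{\{|u|>g\}}.$$
On $\pa\om$ the vector $\Theta\nu$ is normal, so $\int\nabla\hat u:\Theta=-\int\hat u\cdot\di\Theta$. Therefore
$$\Big|\int\nabla u:\Theta\Big|\les\int g^p|\nabla^2d|+\int_{\{|u|>g\}}g^p|\nabla u|\le\big(K_p^{1/2}+U_p^{1/2}\big)\Big(\int g^{p+2}\Big)^{1/2}.$$
In the last step we used $g^p\le g^{(p+2)/2}|u|^{(p-2)/2}$ on $\{|u|>g\}$. Thus (\ref{Gp}) yields
$$G_p'+K_p\les U_p+G_p+\int g^{p+2}.$$
Adding a small multiple of this to Step 1 proves (\ref{Yp}).\epf

Let $v$ be given by (\ref{defv}), and put $w=u-v$. By (\ref{weak}),
\begin{equation}\label{weq}
a(w,\phi)=-\int\rho\dot u\cdot\phi+\int\sigma:\nabla\phi=-\int(\rho\dot u+\nabla d\cdot\Delta d)\cdot\phi,\qquad\phi\in V.
\end{equation}
In the case (\ref{bc3}), $w$ satisfies the same boundary conditions as $u$. Set
$$B=1+\|\nabla u\|_2^2+\|\nabla^2d\|_2^2,\qquad E=\|\sqrt\rho\,\dot u\|_2^2+\|\nabla\Delta d\|_2^2.$$
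From (\ref{ell}), (\ref{estv}) and (\ref{dfacts}),
\begin{equation}\label{H2est}
\|\nabla w\|_{H^1}^2+\|\nabla u\|_6^2+\|\nabla^2d\|_{H^1}^2\les E+K_4+B.
\end{equation}
The remaining two lemmas hold for all $\lambda$ allowed by (\ref{phys}).

\begin{lemma}\label{L:H1}
There is a locally absolutely continuous function $\mathcal B$ on $[0,T_*)$ such that $B\les\mathcal B\les B$ and
\begin{equation}\label{Bineq}
\mathcal B'+cE\les U_4+K_4+B^2.
\end{equation}
\end{lemma}

\pf Let $R=\|\nabla w\|_3^3+\|\nabla^2d\|_3^3$. By (\ref{estv}) and (\ref{dfacts}),
\begin{equation}\label{aux}
\begin{gathered}
\int g^2\big(|\nabla u|^2+|\nabla w|^2\big)+\int|\nabla u||\nabla^2d|^2\les1+R,\\
\int|u|^2|\nabla w|^2\les U_4+\|u\|_6^2\|\nabla v\|_3^2\les U_4+B.
\end{gathered}
\end{equation}

{\it Step 1. Estimate of $\nabla w$.} We first show that $\|\sqrt\rho\,v_t\|_2\les\|\nabla u\|_2$. Given $f\in L^2$, let $\phi\in V$ solve $a(\phi,\psi)=\int\sqrt\rho f\cdot\psi$. By (\ref{ell}), $\|\nabla\phi\|_{H^1}\les\|f\|_2$. Hence, by (\ref{P}),
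\begin{align*}
\int\sqrt\rho f\cdot v_t=\int P_t\di\phi&=\int(\dot P+P\di u)\di\phi+\int Pu\cdot\nabla\di\phi\\
&\les\big(\|\nabla u\|_2+\|P\|_3\|u\|_6\big)\|f\|_2,
\end{align*}
which proves the claim. Now take $\phi=w_t=\dot u-u\cdot\nabla u-v_t$ in (\ref{weq}). We get
$$\frac d{dt}\Big(a(w,w)-2\int\sigma:\nabla w\Big)+\int\rho|\dot u|^2\les U_4+B+\int|\sigma_t||\nabla w|.$$
The material derivative of $\pa_id$ is $\pa_i(\Delta d+g^2d)-\pa_iu_k\pa_kd$. With $g^2\le|\Delta d|$, this gives
\begin{equation}\label{sigdot}
|\dot\sigma|\les g\big(|\nabla\Delta d|+g|\nabla^2d|+g|\nabla u|\big),\qquad|\sigma_t|\les|\dot\sigma|+g|u||\nabla^2d|.
\end{equation}
By Cauchy's inequality and (\ref{aux}),
\begin{equation}\label{st1}
\frac d{dt}\Big(a(w,w)-2\int\sigma:\nabla w\Big)+\int\rho|\dot u|^2\les\|\nabla\Delta d\|_2^2+U_4+K_4+R+B.
\end{equation}

{\it Step 2. Estimate of $\Delta d$.} Since $\pa_\nu d_t=0$,
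$$\frac12\frac d{dt}\|\Delta d\|_2^2+\|\nabla\Delta d\|_2^2=\int\pa_i\Delta d\cdot\big(\pa_iu_k\pa_kd-\pa_i(g^2d)\big)+\int\pa_i\Delta d\cdot u_k\pa_i\pa_kd.$$
The first integral on the right is at most $\frac14\|\nabla\Delta d\|_2^2+C(K_4+1+R)$. The second equals
$$\int_{\pa\om}\Delta d\cdot\nu_iu_k\pa_i\pa_kd-\int\Delta d\cdot\pa_iu_k\pa_i\pa_kd+\frac12\int|\Delta d|^2\di u.$$
By (\ref{tang}) and the trace embedding $H^1\subset L^4(\pa\om)$, the boundary term is at most
$$C\int_{\pa\om}|u|\,g\,|\Delta d|\les B\,\|\Delta d\|_{H^1}.$$
Using (\ref{aux}) for the other two terms, we obtain
\begin{equation}\label{st2}
\frac d{dt}\|\Delta d\|_2^2+\|\nabla\Delta d\|_2^2\les K_4+R+B^2.
\end{equation}

{\it Step 3. Estimate of $R$.} Let $\phi$ be $w$ or the gradient of a component of $d$. On $\pa\om$ we have $|\phi\cdot\pa_\nu\phi|\les|\phi|^2$, by (\ref{tang}) or because $\phi=0$. Integration by parts gives
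$$\int|\nabla\phi|^3\les\int|\phi||\nabla\phi||\nabla^2\phi|+\int_{\pa\om}|\phi|^2|\nabla\phi|\les\big(\big\||\phi||\nabla\phi|\big\|_2+B\big)\|\nabla\phi\|_{H^1}.$$
Since $v$ is bounded, (\ref{aux}) shows that $\||\phi||\nabla\phi|\|_2^2\les U_4+K_4+B$ for both choices of $\phi$. So (\ref{H2est}) gives
\begin{equation}\label{st3}
R\le\va E+C_\va(U_4+K_4+B^2).
\end{equation}

Finally, put
$$\mathcal B=L\big(1+\|\Delta d\|_2^2\big)+a(w,w)-2\int\sigma:\nabla w.$$
Since $\|\sigma\|_2\les\|\Delta d\|_2$, this is comparable to $B$ when $L$ is large. Add $L$ times (\ref{st2}) to (\ref{st1}), with $L$ large enough to absorb $\|\nabla\Delta d\|_2^2$. Then use (\ref{st3}) with $\va$ small.\epf

\begin{lemma}\label{L:cont}
If $T_*<\infty$ and (\ref{rho}) holds, then it is impossible that
\begin{equation}\label{goal}
\sup_{t<T_*}B+\int_0^{T_*}E\,dt<\infty.
\end{equation}
\end{lemma}

\pf Assume (\ref{goal}). Then $\|u\|_6+\|g\|_6\le C$.

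{\it Step 1. $\nabla d$ is bounded.} The heat semigroup, with the Neumann condition if $\om$ is bounded, satisfies $\|\nabla e^{t\Delta}f\|_\infty\les t^{-3/4}\|f\|_6$ for $0<t\le T_*$. Also $\|\nabla e^{t\Delta}d_0\|_\infty\le C$ and $\|g^2d-u\cdot\nabla d\|_6\les\|g\|_\infty$. Duhamel's formula gives
$$\|g(t)\|_\infty\le C+C\int_0^t(t-t')^{-3/4}\|g(t')\|_\infty\,dt'.$$
Multiplying by $e^{-Lt}$ with $L$ large and taking suprema, we find $\|g\|_\infty\le C$ on $[0,T_*)$. By (\ref{ell}) and (\ref{weq}), it follows that
\begin{equation}\label{w6}
\|\nabla w\|_{H^1}+\|\nabla u\|_6\les1+\|\sqrt\rho\,\dot u\|_2.
\end{equation}

{\it Step 2. An equation for $\dot u$.} Write (\ref{e2}) as $\rho\dot u=\di\mathbb T$, where
$$\mathbb T=(2\mu+\lambda)(\di u)\mathbb I+\mu\big(\nabla u-(\nabla u)^t\big)-P\,\mathbb I-\sigma.$$
For each $T<T_*$ we have $\mathbb T\in L^\infty(0,T;H^1)$ and $\mathbb T_t\in L^2(0,T;L^2)$. In the case (\ref{bc3}), $\mathbb T\nu=F\nu$ on $\pa\om$, with
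$$F=(2\mu+\lambda)\di w-\overline P+\tfrac12g^2.$$
In the other two cases put $F=0$.

Differentiating (\ref{weak}) in time gives $\langle(\rho\dot u)_t,\phi\rangle=-\int\mathbb T_t:\nabla\phi$ for $\phi\in V$. For smooth $\phi\in V$, two integrations by parts and (\ref{tang}) give
$$\int\rho\dot u\cdot(u\cdot\nabla\phi)=\int\big(u\cdot\nabla\mathbb T+\mathbb T\di u\big):\nabla\phi-\int\mathbb T_{ij}\pa_ju_k\pa_k\phi_i-\int_{\pa\om}F\,\II(u,\phi).$$
By density this holds for all $\phi\in V$. Define
$$\langle\mathcal Df,\phi\rangle=\langle(\rho f)_t,\phi\rangle-\int\rho f\cdot(u\cdot\nabla\phi).$$
Subtract the two identities, and use that the material derivative of $\nabla u$ is $\nabla\dot u-\nabla u\nabla u$. We obtain
\begin{equation}\label{udot}
\langle\mathcal D\dot u,\phi\rangle+a(\dot u,\phi)=\int\mathcal E:\nabla\phi+\int_{\pa\om}F\,\II(u,\phi),
\end{equation}
where, by (\ref{P}), (\ref{sigdot}) and Step 1,
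$$|\mathcal E|\les|\nabla u|^2+|\nabla u|+|\nabla^2d|+|\nabla\Delta d|.$$

{\it Step 3. Estimate of $\dot u$.} Let $\zeta=\II(u,u)\nu$ in the case (\ref{bc3}), and $\zeta=0$ otherwise. By (\ref{tang}), $\xi=\dot u+\zeta$ belongs to $L^2(0,T;V)$ for $T<T_*$. By (\ref{e1}), $\mathcal D\zeta=\rho\dot\zeta$. Put $y=1+\int\rho|\xi|^2$. Since $\|\zeta\|_2\le C$, $y$ is comparable to $1+\int\rho|\dot u|^2$, so $y\in L^1(0,T_*)$. We have $|\nabla\zeta|\les|u||\nabla u|+|u|^2$ and $|\dot\zeta|\les|u||\dot u|+|u|^3$. With (\ref{w6}) and $\|\nabla u\|_4^4\le\|\nabla u\|_2\|\nabla u\|_6^3$, this gives
\begin{gather*}
\|\zeta\|_{H^1}^2+\|\rho\dot\zeta\|_{6/5}^2+\|F\|_{L^2(\pa\om)}^2\les y,\\
\|\mathcal E\|_2^2\les y^{3/2}+\|\nabla\Delta d\|_2^2.
\end{gather*}

On $(0,T)$ we have $(\rho\xi)_t\in L^2(0,T;V')$ and $\rho,\rho_t\in L^\infty(0,T;L^{3/2})$. Mollify $\xi$ in time. By Friedrichs' lemma, $\pa_t[\rho\xi_\va-(\rho\xi)_\va]\to0$ in $L^2_{\rm loc}(0,T;L^{6/5})$. Hence $y$ agrees a.e.\ with an absolutely continuous function on $[0,T]$, and
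$$y'=2\langle(\rho\xi)_t,\xi\rangle-\int\rho_t|\xi|^2=2\langle\mathcal D\xi,\xi\rangle.$$
Taking $\phi=\xi$ in (\ref{udot}), we get
$$\frac12y'+a(\xi,\xi)=a(\zeta,\xi)+\int\rho\dot\zeta\cdot\xi+\int\mathcal E:\nabla\xi+\int_{\pa\om}F\,\II(u,\xi).$$
The last term is at most $C\|F\|_{L^2(\pa\om)}\|u\|_{H^1}\|\xi\|_{H^1}$. So by (\ref{coer}),
$$y'+c\|\nabla\xi\|_2^2\les y^{3/2}+\|\nabla\Delta d\|_2^2.$$
Since $y^{1/2}$ and $\|\nabla\Delta d\|_2^2$ are integrable, Gronwall's inequality shows that $y$ is bounded and $\xi\in L^2(0,T_*;V)$. Thus $\rho\dot u\in L^2(0,T_*;L^2\cap L^6)$. The same holds for $\nabla d\cdot\Delta d$, by (\ref{goal}) and Step 1. By (\ref{ell}) and Sobolev's inequality,
$$\int_0^{T_*}\big(\|\nabla^2w\|_q^2+\|\nabla w\|_\infty^2\big)\,dt\le C.$$

{\it Step 4. Estimate of $\nabla\rho$.} The continuity equation gives
$$\frac d{dt}\|\nabla\rho\|_q\les\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\nabla^2u\|_q.$$
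By (\ref{estv}), $Z=e+\|\nabla\rho\|_q$ therefore satisfies
$$Z'\les\big(1+\|\nabla w\|_\infty+\|\nabla^2w\|_q\big)Z\log Z.$$
So $Z$ is bounded, and by (\ref{estv}) so is $\|\nabla v\|_\infty$. Hence $\nabla u\in L^2(0,T_*;L^\infty)$. Together with Step 1, this contradicts Theorem \ref{T:HWW}.\epf

\section{Proof of Theorem \ref{T1}}

Suppose that (\ref{crA}) or (\ref{crB}) fails. Then (\ref{rho}) holds, and so does one of the following:
\begin{align}
&g\in L^s(0,T_*;L^r),\qquad\tfrac2s+\tfrac3r=1;\label{hypA}\\
&[d]_\alpha\in L^s(0,T_*).\label{hypB}
\end{align}
In (\ref{hypA}) we have lowered $s$ if necessary, which is allowed because $T_*<\infty$. Our aim is (\ref{goal}).

We say that $(\mathrm N_p)$ holds if for every $\va>0$ there is $k_\va\in L^1(0,T_*)$ such that
$$\int g^{p+2}+\|g\|_{\frac{6p}{p+1}}^{2p}\le\va K_p+k_\va(t)\,G_p.$$
The next two lemmas do not use convexity, and we will use them again in \S5.

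\begin{lemma}\label{L:N}
Let $2\le p\le4$. Then $(\mathrm N_p)$ holds in each of these cases:

(a) (\ref{hypA}) holds with $s\ge p$;

(b) (\ref{hypB}) holds, and for some $m\ge2$ we have $\sup_{t<T_*}G_m<\infty$,
$$\kappa:=p-\frac{m(p-2)}3\ge2\qquad\text{and}\qquad\alpha-\frac2s>1-\frac2\kappa.$$
\end{lemma}

\pf In case (a), use (\ref{H1}) with $f=g$, (\ref{H2}), (\ref{sob}) and Young's inequality. This gives $k_\va=C_\va(1+\|g\|_r^s)$.

In case (b), write
$$g^{\frac{6p}{p+1}}=(g^{p+\kappa})^{\frac3{p+1}}(g^m)^{\frac{p-2}{p+1}}.$$
H\"older's inequality gives
$$\|g\|_{\frac{6p}{p+1}}^{2p}\le G_m^{\frac{p-2}3}\int g^{p+\kappa}\les\int g^{p+\kappa}.$$
Also $\int g^{p+2}\le G_p+\int g^{p+\kappa}$. Lemma \ref{L:hold} applies with $s_0<s$, so $(1+[d]_\alpha)^{s_0}\in L^1(0,T_*)$.\epf

\begin{lemma}\label{L:BL1}
If (\ref{hypA}) holds with $3<r\le\infty$, or (\ref{hypB}) holds with $\alpha>\frac2s$, then $B\in L^1(0,T_*)$.
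\end{lemma}

\pf By (\ref{energy}) and Lemma \ref{L:N}, with $p=m=\kappa=2$, the condition $(\mathrm N_2)$ holds. Since $\dot d\perp d$,
$$K_2\les\|\Delta d\|_2^2=\|\dot d\|_2^2+\int g^4\le\|\dot d\|_2^2+\va K_2+k_\va G_2.$$
Take $\va$ small and use (\ref{energy}).\epf

By H\"older's inequality, (\ref{sob}) and Young's inequality, for $p>2$,
$$\int|u|^{p-2}g^4\le\|u\|_{3p}^{p-2}\|g\|_{\frac{6p}{p+1}}^4\le\va U_p+C_\va\|g\|_{\frac{6p}{p+1}}^{2p}.$$
So whenever Lemma \ref{L:Lp} applies and $(\mathrm N_p)$ holds, there is $k\in L^1(0,T_*)$ with
\begin{equation}\label{closed}
Y_p'+c(U_p+K_p)\le k(t)\,Y_p+C\chi\int_{\pa\om}|u|^p.
\end{equation}

\begin{lemma}\label{L:crit}
Under the assumptions of Theorem \ref{T1}, if (\ref{crA}) or (\ref{crB}) fails, then
\begin{equation}\label{L3L9}
\int_0^{T_*}\big(\|u\|_9^3+\|g\|_9^3\big)\,dt\le C.
\end{equation}
\end{lemma}

\pf Here $\chi=0$. By (\ref{closed}) and Gronwall's inequality, for $2<p\le3$,
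\begin{equation}\label{step}
(\mathrm N_p)\quad\Longrightarrow\quad\sup_{t<T_*}G_p+\int_0^{T_*}(U_p+K_p)\,dt\le C.
\end{equation}
In view of (\ref{sob}), it suffices to prove $(\mathrm N_3)$.

In case (a) of the theorem, $r\le9$ means that $s\ge3$ in (\ref{hypA}). So Lemma \ref{L:N}(a) gives $(\mathrm N_3)$.

In case (b) we have $\alpha-\frac2s>\frac1{25}=1-\frac2{25/12}$. Choose an integer $J\ge1$ so large that
$$\alpha-\frac2s>1-\frac2{\kappa_*},\qquad\kappa_*=\frac{25}{12}+\frac1{3J},$$
and let $p_j=2+j/J$. By (\ref{energy}), $G_{p_0}$ is bounded. Suppose that $G_{p_{j-1}}$ is bounded for some $1\le j\le J$. For $p=p_j$ and $m=p_{j-1}$,
$$\kappa=p-\frac{m(p-2)}3=\frac{p(5-p)}3+\frac{p-2}{3J}\in[2,\kappa_*],$$
because $6\le p(5-p)\le\frac{25}4$ on $[2,3]$. Lemma \ref{L:N}(b) gives $(\mathrm N_{p_j})$, and then (\ref{step}) shows that $G_{p_j}$ is bounded. After $J$ steps we have $(\mathrm N_3)$.\epf

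\noindent{\bf Proof of Theorem \ref{T1}.} We have $\|f\|_{18/7}^2\le\|f\|_2^{4/3}\|f\|_6^{2/3}$. With (\ref{H2est}) and Young's inequality, this gives
\begin{align*}
U_4+K_4&\le\|u\|_9^2\|\nabla u\|_{18/7}^2+\|g\|_9^2\|\nabla^2d\|_{18/7}^2\\
&\le\va(E+K_4+B)+C_\va\big(\|u\|_9^3+\|g\|_9^3\big)B.
\end{align*}
For small $\va$, Lemma \ref{L:H1} now yields
$$\mathcal B'+cE\les\big(B+\|u\|_9^3+\|g\|_9^3\big)\mathcal B.$$
The factor in brackets is integrable by Lemmas \ref{L:BL1} and \ref{L:crit}. Gronwall's inequality gives (\ref{goal}), which contradicts Lemma \ref{L:cont}.\epf

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\noindent{\bf Proof of Theorem \ref{T2}.} Suppose that the conclusion fails. Then (\ref{rho}) holds, together with either (\ref{hypA}) with $s\ge4$, or (\ref{hypB}) with $\alpha-\frac2s>\frac14$. By Lemma \ref{L:BL1}, $B\in L^1(0,T_*)$. By Lemma \ref{L:N}, $(\mathrm N_4)$ holds; in the second case take $m=2$, so that $\kappa=\frac83$ and $1-\frac2\kappa=\frac14$. Since $\lambda<\Lambda_4\mu$, (\ref{closed}) holds with $p=4$.

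Let $z=|u|u$. The trace map $H^1\to L^2(\pa\om)$ is compact, so Ehrling's lemma gives
$$\int_{\pa\om}|u|^4\le\va\|\nabla z\|_2^2+C_\va\|z\|_1^2\le4\va U_4+C_\va B^2.$$
Hence
$$Y_4'+c(U_4+K_4)\le k(t)Y_4+CB^2.$$
Add $\eta$ times (\ref{Bineq}), with $\eta>0$ so small that the terms $U_4+K_4$ are absorbed. We get
$$(Y_4+\eta\mathcal B)'+c\eta E\le\big(k(t)+CB\big)(Y_4+\eta\mathcal B).$$
Gronwall's inequality gives (\ref{goal}), which contradicts Lemma \ref{L:cont}.\epf

\noindent{\bf Proof of Theorem \ref{T3}.} Suppose that (\ref{rho}) and (\ref{hypA}) hold, with $3<r\le\infty$. The lower bound for $\rho$ gives $\|u\|_3^3\les Y_3$. By the trace inequality,
$$\int_{\pa\om}|u|^3\le\va U_3+C_\va Y_3.$$
By (\ref{H1}) with $f=|u|$ and $f=g$, and by (\ref{sob}),
$$\int g^5+\int|u|g^4\le2\int g^2\big(|u|^3+g^3\big)\le\va(U_3+K_3)+C_\va\big(1+\|g\|_r^s\big)Y_3.$$
Lemma \ref{L:Lp} with $p=3$ and Gronwall's inequality now give (\ref{L3L9}). By Lemma \ref{L:BL1}, $B\in L^1(0,T_*)$. The last part of the proof of Theorem \ref{T1} used only these two facts and Lemmas \ref{L:H1} and \ref{L:cont}, none of which requires convexity. So it gives the same contradiction.\epf

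\end{document}
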